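\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\inv}{^{-1}}
\newcommand{\red}{/\!/}

\begin{document}

\title{Contact Reduction for Proper Actions}
\author{Claude}
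\date{Autonomous unpublished manuscript}

\begin{abstract}
Willett stratified the quotient of a co-oriented contact manifold along a ray $\R^+\mu\subset\fg^*$ under the assumption that the co-adjoint action has a convex, dilation invariant slice at $\mu$. He suspected that a stratification theorem holds for proper actions in general. We settle this question. For a proper action of any Lie group, a non-empty contact quotient is a Whitney stratified space with contact strata if and only if the periods of $\mu$ on its stabilizer form a discrete group. In that case the quotient is globally the reduction at zero of a contact submanifold by a compact group. No slice, transversality or invariant contact form is needed, and properness is used only for the reducing group on the level set. For all other $\mu$ the quotient is not Hausdorff, and we show that it is locally a linear contact quotient divided by a countable group.
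\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This article determines the structure of the contact quotient $M_\mu$ of a co-oriented contact manifold $M$ for every proper action of a Lie group $G$ and every $\mu\in\fg^*$. Here $M_\mu=Z/K$, where $Z$ is the preimage of the ray $\R^+\mu$ under the moment map and $K$ is the connected subgroup with Lie algebra
$$\fk=\{A\in\ker\mu \mid A\cdot\mu\in\R\mu\}.$$
Call $\mu$ rational if the closed 1-form which it defines on the identity component of its stabilizer has a discrete group of periods. We show that for rational $\mu$ there is a contact submanifold $R\subset M$, invariant under a maximal compact subgroup $L$ of $K$, such that
$$M_\mu\cong R\red L,$$
the reduction of $R$ at zero (Theorem \ref{global}). The quotient is then a Whitney stratified space with linear local models (Theorem \ref{strat}), and its strata carry contact structures which can be put in Darboux form simultaneously (Theorem \ref{contact}). These conclusions need only that $K$ act properly on $Z$. Rationality cannot be removed: for irrational $\mu$ a non-empty quotient is never Hausdorff, and no other choice of reducing group helps. The local models survive, however, up to the action of a countable group (Theorem \ref{irrational}).

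Reduction of contact manifolds goes back to Guillemin and Sternberg (\cite{GS}), Albert (\cite{Al}) and Geiges (\cite{Ge}). Reduction along a ray is due to Willett (\cite{W}), who divided by the connected group $K_\mu$ with Lie algebra $\fg_\mu\cap\ker\mu$ and obtained contact orbifolds when $\ker\mu+\fg_\mu=\fg$. Under that condition $K_\mu=K$. In the regular case the condition has since been removed. Zambon and Zhu reduced at arbitrary points using contact groupoids, obtaining contact or locally conformal symplectic manifolds, and explained Willett's integrality assumption by prequantization (\cite{ZZ}). The algebra $\fk$ above is the one found by de Lucas, Rivas, Vilari\~no and Zawora (\cite{LRVZ}) and used in the revised work of Grabowska and Grabowski (\cite{GG}), where $K$ acts freely and properly.

Less was known in the singular case. Lerman and Willett stratified $M_0$ for proper actions (\cite{LW}), and cosphere bundles are studied in \cite{DRR}; see \cite{PA} for a recent survey. At $\mu\neq0$ Willett obtained a stratification by assuming a convex, dilation invariant slice for the co-adjoint action, and he raised the question for proper actions in general (\cite[Theorem 2 and the discussion before it]{W}). For non-compact groups there may be no slice at all (Example \ref{noslice}). Corollary \ref{willett} shows that the slice hypothesis can be deleted from his theorem, and Corollary \ref{iff} answers his question. For symplectic quotients, stratification at every $\mu$ is known (\cite{SL,BL,LW}).

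The proof replaces the slice in $\fg^*$ by a cross section built inside $M$. It borrows two ideas. One is Dirac's gauge fixing, which pairs first class constraints with equations transverse to their orbits. The other is Abels' global slice theorem (\cite{Ab}), which we adapt to actions that are proper only on a closed, possibly singular, subset.

\subsection*{A Note on Notation}
Manifolds and Lie groups are Hausdorff and second countable, and submanifolds are embedded. Contact manifolds may have dimension one. Lie algebras are denoted by the corresponding fraktur letters, identity components by a superscript $0$, and isotropy groups by subscripts. The co-adjoint actions of $g\in G$ and $A\in\fg$ are written $g\cdot\mu$ and $A\cdot\mu$. The vector field generated by $A$ is $A_M$, and $\fm_M(x)=\{A_M(x)\mid A\in\fm\}$. We put $\R^+=(0,\infty)$.

A map defined on a subset of a manifold is {\bf smooth} if it extends smoothly near each point. A function on an open subset of an orbit space is smooth if its pullback is. A {\bf diffeomorphism} of such spaces is a homeomorphism which identifies the smooth functions on open sets.

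\section{Contact actions and kernel groups}

Throughout, a Lie group $G$ acts on a contact manifold $(M,\xi)$, preserving $\xi$ and a co-orientation. Contact forms are compatible with the co-orientation, but need not be invariant. By averaging, we may always choose one which is invariant under a given compact subgroup.

A contact form $\alpha$ defines the {\bf moment map} $\Phi:M\to\fg^*$, with components $\Phi^A=\langle\Phi,A\rangle=\alpha(A_M)$. Write $g^*\alpha=c_g\alpha$, where $c_g>0$. Then
\begin{equation}\label{equiv}
\Phi(g\cdot x)=c_g(x)\;g\cdot\Phi(x).
\end{equation}

\begin{definition}
Fix $\mu\in\fg^*$ and let $G_{[\mu]}$ be the closed subgroup of $G$ preserving $\R^+\mu$. The {\bf kernel group} of the ray is the connected Lie subgroup $K$ with Lie algebra $\fk=\fg_{[\mu]}\cap\ker\mu$. The {\bf contact quotient} at $\mu$ is
$$M_\mu=Z/K,\qquad Z=\Phi\inv(\R^+\mu).$$
\end{definition}

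The set $Z$ is independent of $\alpha$ and invariant under $G_{[\mu]}$, and $K$ is normal in $G_{[\mu]}$. When $\mu\ne0$ we delete the closed invariant set $\Phi\inv(0)$ from $M$. We may therefore assume that \emph{$Z$ is closed in $M$}.

\begin{lemma}\label{basics}
Let $x\in Z$ and write $\Phi(x)=r\mu$ with $r>0$.
\begin{enumerate}
\item $\fg_x\subset\fk$.
\item $A_M(x)\in\xi_x$ if and only if $A\in\ker\mu$. For such $A$ and all $v\in\xi_x$,
$$d\Phi^A(v)=d\alpha(v,A_M(x)).$$
\item For $A,B\in\ker\mu$,
$$d\alpha(A_M(x),B_M(x))=-r\langle\mu,[A,B]\rangle.$$
The radical of this bilinear form on $\ker\mu$ is $\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha(A_M(x))=r\langle\mu,A\rangle$, and $G_x\subset G_{[\mu]}$ by \eqref{equiv}. This gives (1) and the first part of (2). The Lie derivative $d\Phi^A+\iota(A_M)d\alpha$ of $\alpha$ is a multiple of $\alpha$, which gives the rest of (2).

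For (3), put $g=\exp tA$ in \eqref{equiv}, pair with $B$ and differentiate. Since $\langle\mu,B\rangle=0$, the result is $d\Phi^B(A_M(x))=-r\langle\mu,[A,B]\rangle$. An element $A\in\ker\mu$ is in the radical exactly when $A\cdot\mu$ vanishes on $\ker\mu$, that is, when $A\cdot\mu\in\R\mu$.
\end{proof}

\begin{definition}
Since $\mu$ vanishes on $[\fg_\mu,\fg_\mu]$, it defines a closed left invariant 1-form on $G_\mu^0$. The integrals of this form over loops make up a countable subgroup $\Pi\subset\R$, the {\bf period group}. We call $\mu$ {\bf rational} if $\Pi$ is discrete, and {\bf irrational} otherwise.
\end{definition}

\begin{lemma}\label{kernel}
The group $K$ is closed in $G$ if and only if $\mu$ is rational. More precisely:
\begin{enumerate}
\item If $\mu|_{\fg_\mu}=0$, then $\Pi=0$ and $K=G^0_{[\mu]}$. If in addition $\mu\neq0$, there is $A_0\in\fk$ with $A_0\cdot\mu=\mu$, and $K=G_\mu^0\rtimes\exp(\R A_0)$.
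\item If $\mu|_{\fg_\mu}\neq0$, then $\fg_{[\mu]}=\fg_\mu$, and $K$ is the kernel of a homomorphism $\chi:G_\mu^0\to\R/\Pi$ with $\chi(\exp A)=\langle\mu,A\rangle+\Pi$. For irrational $\mu$ it is a dense proper subgroup of $G^0_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\mu\neq0$. The annihilator of $\fg_\mu$ is $\fg\cdot\mu$, so $\mu=A_0\cdot\mu$ for some $A_0$. Then $\langle\mu,A_0\rangle=-\langle\mu,[A_0,A_0]\rangle=0$. Hence $\fg_{[\mu]}=\fg_\mu\oplus\R A_0$ lies in $\ker\mu$. The character $K\to\R^+$ by which $K$ scales $\mu$ is split by $\exp(\R A_0)$. Its kernel is therefore connected, and equals $G_\mu^0$.

(2) Suppose $A\cdot\mu=c\mu$. For $B\in\fg_\mu$ we get $c\langle\mu,B\rangle=-\langle\mu,[A,B]\rangle=0$, so $c=0$. On the universal cover of $G_\mu^0$, the functional $\mu$ integrates to a homomorphism $\tilde\chi$ onto $\R$ which maps the fundamental group onto $\Pi$. This induces $\chi$. As $\tilde\chi$ splits, its kernel is connected and projects onto $K$. The full preimage of $K$ is thus $\tilde\chi\inv(\Pi)$. It is closed if $\Pi$ is discrete, and is a dense proper subgroup otherwise.
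\end{proof}

The usual proof of the slice theorem needs properness only on the set whose quotient is being taken. We record it in that form.

\begin{lemma}\label{tube}
Let a Lie group $P$ act on $M$, and suppose it acts properly on a closed invariant subset $Z$. Let $x\in Z$ and $H=P_x$. There is an $H$-invariant submanifold $\Sigma\ni x$ with $T_xM=T_x\Sigma\oplus\fp_M(x)$ such that
$$P\times_H(\Sigma\cap Z)\to Z,\qquad [p,y]\mapsto p\cdot y,$$
is a diffeomorphism onto an open subset of $Z$, called a {\bf tube}. The same holds for every invariant open neighborhood of $x$ in $\Sigma$.
\end{lemma}

\begin{proof}
The group $H$ is compact, so its action is linear in suitable coordinates at $x$. This gives an invariant $\Sigma$ with the required tangent space. The map $\psi:P\times_H\Sigma\to M$ is a local diffeomorphism at $[1,x]$. By equivariance it is one everywhere, once $\Sigma$ is small. Since $\psi\inv(Z)=P\times_H(\Sigma\cap Z)$, it remains to make $\psi$ injective on this set.

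If no shrinking achieves this, there are $y_n,y_n'\to x$ in $\Sigma\cap Z$ and $p_n\notin H$ with $p_n\cdot y_n=y_n'$. By properness we may assume that $p_n$ converges, necessarily to an element of $H$. The distinct points $[p_n,y_n]$ and $[1,y_n']$ then tend to $[1,x]$ and have the same image, a contradiction.
\end{proof}

In the situation of the lemma, let $Z_{(H)}$ be the set of points of $Z$ whose isotropy group is conjugate to $H$. The connected components of the sets $Z_{(H)}/P$ are the {\bf pieces} of $Z/P$.

\begin{remark}\label{pieces}
In a tube, the isotropy group of $[p,y]$ is $pH_yp\inv$. A closed subgroup of the compact group $H$ which is isomorphic to $H$ equals $H$. Thus, in the tube, an isotropy group is conjugate to $H$ if and only if it is isomorphic to $H$, and this happens exactly when $H$ fixes $y$. Consequently, a homeomorphism of orbit spaces which preserves the isomorphism classes of isotropy groups takes pieces to pieces.
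\end{remark}

Let $(V,\omega)$ be a symplectic representation of a compact group $H$. We write
$$\lambda_v=\tfrac12\omega(v,\cdot),\qquad \langle\phi(v),A\rangle=\tfrac12\omega(v,Av)\quad(A\in\fh).$$
Then $dt+\lambda$ is an invariant contact form on $\R\times V$, with moment map $(t,v)\mapsto\phi(v)$. The letters $D$ and $I$ will denote an invariant open ball about $0\in V$ and an open interval about $0\in\R$, and we put $N=\phi\inv(0)\cap D$.

\begin{lemma}\label{darboux}
Let a compact group $H$ act on a manifold $R$, preserving a contact form $\beta$ and fixing a point $x$. Let $\Sigma'$ be an invariant hypersurface through $x$ which is transverse to the Reeb field at $x$, and let $V=(T_x\Sigma',d\beta_x)$. There are an equivariant open embedding $u:D\to\Sigma'$ and an invariant function $f$ on $D$ with
$$u(0)=x,\qquad f(0)=0,\qquad u^*\beta=\lambda+df.$$
There is also an equivariant open embedding $j:I\times D\to R$ with $j(0,0)=x$ and $j^*\beta=dt+\lambda$.
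\end{lemma}

\begin{proof}
The form $d\beta$ is symplectic on $\Sigma'$ near $x$. The equivariant Darboux theorem gives $u$ with $u^*d\beta=d\lambda$. Let $f$ be the primitive of $u^*\beta-\lambda$ vanishing at $0$; it is invariant because it is unique. If $\varphi_t$ is the local Reeb flow, put $j(t,v)=\varphi_{t-f(v)}(u(v))$ and take $I$ and $D$ small.
\end{proof}

\section{The Reduction Theorems}

We first cut out a contact submanifold using only those equations of $Z$ which are regular. The remaining equations turn out to be the moment map equations of a compact group.

\begin{proposition}\label{cross}
Let $C\subset G_{[\mu]}$ be a compact subgroup, let $\alpha$ be $C$-invariant, and put $\nu=\mu|_\fc$. Choose $C$-invariant splittings
$$\fk=(\fk\cap\fc)\oplus\fm,\qquad\ker\mu=\fk\oplus\fq.$$
Let $S\subset M$ be a $C$-invariant submanifold such that, for all $x\in S\cap Z$,
\begin{equation}\label{gauge}
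\fm\to T_xM/T_xS,\quad A\mapsto A_M(x),\quad\text{is an isomorphism.}
\end{equation}
Then there is a $C$-invariant contact submanifold $R$ of $M$, contained in $S$, whose moment map $\Phi_R:R\to\fc^*$ satisfies
$$S\cap Z=R\cap Z=\Phi_R\inv(\R^+\nu).$$
For $x\in R\cap Z$, put $W=(\fm\oplus\fq)_M(x)$ and let $W^\perp$ be its symplectic perpendicular in $\xi_x$. Then $T_xR\cap\xi_x$ is a complement to $W\cap W^\perp$ in $W^\perp$.
\end{proposition}

\begin{proof}
Let $\Psi:M\to(\fm\oplus\fq)^*$ be $\Phi$ followed by restriction. It is $C$-equivariant and vanishes on $Z$.

Fix $x\in S\cap Z$. By Lemma \ref{basics}, the pullback of $d\alpha_x$ to $\fm\oplus\fq$ has radical $\fm$. The kernel of $\fm\oplus\fq\to W$ lies in this radical, so it is zero by \eqref{gauge}. It follows that
$$W\cap W^\perp=\fm_M(x),$$
and that $d\Psi_x$ maps $\xi_x$ onto $(\fm\oplus\fq)^*$ with kernel $W^\perp$. Since $\fm_M(x)\subset W^\perp\subset\xi_x$, condition \eqref{gauge} gives $T_xS\not\subset\xi_x$ and
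$$\xi_x=(\xi_x\cap T_xS)\oplus\fm_M(x),\qquad W^\perp=(W^\perp\cap T_xS)\oplus\fm_M(x).$$
By the first splitting, $d\Psi_x$ is still surjective on $\xi_x\cap T_xS$. By the second, its kernel $W^\perp\cap T_xS$ there is a complement to the radical of $W^\perp$, and so is symplectic. Its dimension is
$$2k=\dim M-1-2\dim\fm-\dim\fq.$$
Thus $\Psi|_S$ is a submersion at $x$, the kernel of its differential has dimension $2k+1$, and $\alpha\wedge(d\alpha)^k$ is non-zero on that kernel.

The points of $S$ with these properties form a $C$-invariant open set $U$ containing $S\cap Z$. If $\mu\ne0$ we shrink $U$ as follows. The compact group $C$ fixes $\mu$, so averaging gives a $C$-fixed $E\in\fg$ with $\langle\mu,E\rangle=1$. If $\nu\neq0$, take $E\in\fc$. Replace $U$ by $U\cap\{\Phi^E>0\}$.

Now $R=U\cap\Psi\inv(0)$ is an invariant contact submanifold, $R\cap Z=S\cap Z$, and $T_xR\cap\xi_x=W^\perp\cap T_xS$. Because $\fc\subset\fg_{[\mu]}$, we have $\fk\cap\fc=\ker\nu$, so that $\ker\mu=\ker\nu\oplus\fm\oplus\fq$. A point $y\in R$ therefore lies in $Z$ if and only if $\Phi(y)$ vanishes on $\ker\nu$. This is equivalent to $\Phi_R(y)\in\R^+\nu$. In both equivalences the sign, when it matters, is fixed by $\Phi^E>0$.
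\end{proof}

To find one submanifold $S$ meeting every orbit, we use the structure theorem for a connected Lie group $P$ (\cite[Chapter XV, Theorem 3.1]{Ho}). It provides a maximal compact subgroup $L$, which is connected, such that every compact subgroup of $P$ fixes a point of $P/L$. Moreover, $P/L$ is $L$-equivariantly diffeomorphic to a linear representation of $L$, with the base point $o$ corresponding to zero. For $Z=M$ the next result is due to Abels (\cite{Ab}).

\begin{proposition}\label{abels}
Let a connected Lie group $P$ act on $M$, and suppose it acts properly on a closed invariant subset $Z$. There is a smooth $L$-equivariant map $F:M\to P/L$ whose restriction to $Z$ is $P$-equivariant.
\end{proposition}

\begin{proof}
Identify $P/L$ with a representation of $L$, and let $\delta_t$ be multiplication by the scalar $t$. For $a=p\cdot o$ and $b$ in $P/L$, put
$$\gamma(a,b,t)=p\cdot\delta_t(p\inv\cdot b).$$
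This is independent of $p$ because $\delta_t$ commutes with $L$. The map $\gamma$ is smooth and $P$-equivariant, with $\gamma(a,b,0)=a$ and $\gamma(a,b,1)=b$.

Each tube $P\times_H(\Sigma\cap Z)$ has a smooth equivariant map to $P/L$, namely $[p,y]\mapsto p\cdot a$ for an $H$-fixed point $a$. An $H$-invariant bump function on $\Sigma$ defines an invariant function on the tube. By properness its support is closed in $Z$, so it extends smoothly by zero. The space $Z/P$ is locally compact, Hausdorff and second countable, and tubes can be taken arbitrarily small. We can therefore find a locally finite sequence of tubes $\cT_n$, smooth equivariant maps $f_n:\cT_n\to P/L$, and smooth invariant functions $\rho_n:Z\to[0,1]$ supported in $\cT_n$, such that the sets $\{\rho_n=1\}$ cover $Z$.

Define smooth maps $F_n:Z\to P/L$ by $F_0\equiv o$ and
$$F_n=\gamma(F_{n-1},f_n,\rho_n)\ \text{ on }\cT_n,\qquad F_n=F_{n-1}\ \text{ elsewhere}.$$
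The map $F_n$ is equivariant on each orbit on which $F_{n-1}$ is, and also on each orbit on which $\rho_n=1$. By local finiteness the sequence stabilizes near every point. Its limit is thus smooth and $P$-equivariant.

Since $Z$ is closed and the target is a vector space, the limit extends smoothly to $M$. Averaging the extension over $L$ does not change it on $Z$, and gives $F$.
\end{proof}

We come to the first main theorem. Its hypothesis holds for every $\mu$ when $G$ acts properly on $M$.

\begin{theorema}\label{global}
Let $P$ be the closure of $K$ in $G$, and suppose that $P$ acts properly on $Z$. Let $L$ be a maximal compact subgroup of $P$ and put $\nu=\mu|_\fl$. There is an $L$-invariant contact submanifold $R\subset M$ with $R\cap Z=\Phi_R\inv(\R^+\nu)$, such that inclusion induces a diffeomorphism
$$R_\nu\longrightarrow M_\mu$$
preserving isotropy groups. Here $R_\nu$ is the contact quotient of $R$ by $L$ at $\nu$. If $\mu$ is rational, then $\nu=0$, and so
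$$M_\mu\cong R\red L:=\Phi_R\inv(0)/L.$$
\end{theorema}

\begin{proof}
We claim that $\fp=\fk+\fl$. If $\mu$ is rational, then $P=K$, so the claim is trivial and $\nu=0$. Otherwise $P=G_\mu^0$ and $\fk=\fp\cap\ker\mu$. Every loop in $P$ is homotopic to a loop in $L$, and $\Pi\neq0$. Hence $\nu\neq0$, which proves the claim.

The subgroup $KL$ is therefore open in $P$, and so equals $P$. Thus $K$, with its own Lie group structure, is a principal $(K\cap L)$-bundle over the contractible manifold $P/L$. It follows that there is a smooth section $s:P/L\to K$, and that $K\cap L$ is connected. The Lie algebra of $K\cap L$ is $\ker\nu$ and $L$ fixes $\nu$, so $K\cap L$ is the kernel group of $\nu$ in $L$.

Take $F$ from Proposition \ref{abels}. Let $S$ be the set of points of $F\inv(o)$ at which $F$ is a submersion. It is an $L$-invariant submanifold. If $x\in Z\cap F\inv(o)$, then the whole orbit $P\cdot x$ lies in $Z$, so
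$$dF(A_M(x))=A+\fl\in\fp/\fl\qquad(A\in\fp).$$
Hence $x\in S$. An $L$-invariant complement $\fm$ to $\fk\cap\fl$ in $\fk$ is also a complement to $\fl$ in $\fp$, so \eqref{gauge} holds. Proposition \ref{cross}, with $C=L$, now provides $R$ with
$$\Phi_R\inv(\R^+\nu)=R\cap Z=Z\cap F\inv(o).$$

If $y$ and $k\cdot y$ both lie in this set and $k\in K$, then $k$ fixes $o$, so $k\in K\cap L$. Thus $R_\nu\to M_\mu$ is injective and preserves isotropy groups. The smooth map
\begin{equation}\label{retract}
Z\to R\cap Z,\qquad z\mapsto s(F(z))\inv\cdot z,
\end{equation}
moves each point within its $K$-orbit. It induces a smooth inverse.
\end{proof}

We use the word stratification as in \cite{LW}. A partition of a Hausdorff space into connected manifolds is a {\bf stratification} if each point has a neighborhood isomorphic, as a partitioned space, to the product of a ball in its own piece with the open cone on a compact stratified space. The definition is recursive in the dimension. We quote two results on compact groups.

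\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(\cite[Theorem 1 and \S3]{LW})} Let a compact group $L$ act on $R$, preserving a contact form. The pieces of $R\red L$ form a stratification, and each connected component has a unique open dense stratum.
\item \textup{(\cite[\S6]{SL})} Let $V$ be a symplectic representation of a compact group $H$. A finite set of generators of the invariant polynomials embeds $\phi\inv(0)/H$ smoothly in a Euclidean space, and the images of the pieces satisfy Whitney's conditions.
\end{enumerate}
\end{theorem}

The {\bf symplectic slice} at $x\in Z$ is the symplectic vector space
$$V=W^\perp/(W\cap W^\perp),\qquad W=\fg_M(x)\cap\xi_x=(\ker\mu)_M(x).$$
Compact subgroups of $G_x$ act on it symplectically. A change of contact form only rescales its symplectic form by a positive constant.

\begin{theorema}\label{strat}
Suppose that $K$ acts properly on $Z$. This holds, for example, if $G$ acts properly on $M$ and $\mu$ is rational.
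\begin{enumerate}
\item The pieces of $M_\mu$ form a stratification. Each connected component of $M_\mu$ has a unique open dense stratum.
\item Let $x\in Z$, let $H=K_x$, let $V$ be the symplectic slice at $x$, and let $\alpha$ be any $H$-invariant contact form. There is an $H$-equivariant embedding $j:I\times D\to M$ with
$$j(0,0)=x,\qquad j^*\alpha=dt+\lambda,\qquad j\inv(Z)=I\times N,$$
which induces a diffeomorphism of $K\times_H(I\times N)$ onto an open subset of $Z$. In particular $I\times(N/H)$ is a chart on $M_\mu$.
\item In these charts the stratification satisfies Whitney's conditions.
\end{enumerate}
\end{theorema}

\begin{proof}
We may assume that $Z$ contains a point $x$. If $k_n\in K$ converges to $g\in G$, then $k_n\cdot x$ converges in $Z$. By properness a subsequence converges in $K$, so $g\in K$. Thus $K$ is closed and $\mu$ is rational. Item (1) now follows from Theorem \ref{global}, Remark \ref{pieces} and Theorem \ref{known}(1).

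For (2), take $\Sigma$ from Lemma \ref{tube} for the action of $K$, and choose $H$-invariant splittings $\fk=\fh\oplus\fm$ and $\ker\mu=\fk\oplus\fq$. Condition \eqref{gauge} holds for $S=\Sigma$ at $x$, and hence everywhere after shrinking. Apply Proposition \ref{cross} with $C=H$, noting that $\mu|_\fh=0$. We obtain an invariant contact submanifold $R'$ in which $\Sigma\cap Z$ is the zero level of the moment map of $H$.

Since $\fh_M(x)=0$, the space $W$ in that proposition is $(\ker\mu)_M(x)$. Hence $T_xR'\cap\xi_x\cong V$ as symplectic representations. Lemma \ref{darboux}, applied to an invariant hypersurface of $R'$ tangent to this subspace, gives $j$. The moment map of $H$ pulls back to $\phi$, so $j\inv(Z)=I\times N$, and $j(I\times N)$ is open in $\Sigma\cap Z$. Lemma \ref{tube} completes the proof of (2).

The chart preserves isotropy groups. Item (3) therefore follows from Remark \ref{pieces} and Theorem \ref{known}(2).
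\end{proof}

\section{Contact Geometry of the Strata}

We next show that the strata are contact manifolds, and describe how their contact structures fit together. Let $\xi^\circ\subset T^*M$ be the annihilator of $\xi$. Recall that a contact form $\beta$ assigns to each function $f$ the unique contact vector field $Y_f$ with $\beta(Y_f)=f$. The {\bf Jacobi bracket} is $\{f,g\}=\beta([Y_f,Y_g])$. Item (3) below is the analogue of a result of Sjamaar and Lerman on Poisson brackets (\cite{SL}).

\begin{theorema}\label{contact}
Suppose that $K$ acts properly on $Z$. For a stratum $X$ of $M_\mu$, let $Z_X$ be its preimage in $Z$.
\begin{enumerate}
\item $Z_X$ is a submanifold of $M$, the orbit map $\pi:Z_X\to X$ is a submersion, and $X$ has a unique contact structure $\xi_X$ with
$$(d\pi)\inv(\xi_X)=\xi\cap TZ_X.$$
The diffeomorphism $R\red L\to M_\mu$ is a contactomorphism on each stratum.
\item The line bundle $\xi^\circ|_Z$ has a smooth, positive, $K$-invariant section. Any such section $a$ descends to a contact form $a_X$ for each $\xi_X$. Every point of $M_\mu$ has a chart $I\times(N/H)$ in which all the forms $a_X$ are induced by the single form $dt+\lambda$.
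\item If $f$ and $g$ are smooth on $M_\mu$, so is the function $\{f,g\}$ defined stratum by stratum using the forms $a_X$. The vector fields $Y_f$ generate local flows on $M_\mu$, and the strata are the orbits of this family of flows.
\end{enumerate}
\end{theorema}

\begin{proof}
Take $R$ from Theorem \ref{global} and an $L$-invariant contact form $\alpha$. For $k\in K$ and $y\in R\cap Z$, let $a_{k\cdot y}$ be the translate of the covector $\alpha_y$ by $k$. This is well defined because $\alpha$ is $L$-invariant, and it is smooth by \eqref{retract}. So an invariant positive section exists.

Now let $a$ be any such section and let $C\subset K$ be a compact subgroup. Extend $a$ to a positive section of $\xi^\circ$ over $M$ and average over $C$. The result is a $C$-invariant contact form which agrees with $a$ along $Z$. We use only forms of this kind in the rest of the proof.

Take a chart from Theorem \ref{strat} centered at $x\in Z_X$. The fixed subspace $V^H$ is symplectic and lies in $\phi\inv(0)$. By Remark \ref{pieces}, $Z_X$ meets the tube in the submanifold
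$$K/H\times I\times(D\cap V^H),$$
and $\pi$ is the projection forgetting $K/H$. The restriction of $a$ to $Z_X$ is invariant, and vanishes on orbits because $\fk\subset\ker\mu$. It therefore descends to a form $a_X$. In the chart $a_X=dt+\lambda|_{V^H}$, which is a contact form. Put $\xi_X=\ker a_X$; uniqueness is clear. Since $j^*\alpha=dt+\lambda$, the forms on the other strata meeting the chart are also induced by $dt+\lambda$. The forms on the strata of $R\red L$ are induced by $\alpha|_R$, so they agree with the $a_X$. This proves (1) and (2).

For (3), pull $f$ back to the closed subset $R\cap Z$ of $R$ and extend it to an $L$-invariant function $\tilde f$ on $R$. The local flow of $Y_{\tilde f}$ consists of $L$-equivariant contactomorphisms. These preserve isotropy groups and multiply $\Phi_R$ by positive functions. They therefore induce a local flow on $R\red L$ which preserves each stratum and its contact structure. On $X$ the form $a_X$ takes the value $f|_X$ on the generator, so the generator is $Y_{f|_X}$. Hence the smooth invariant function $\alpha([Y_{\tilde f},Y_{\tilde g}])$ induces $\{f,g\}$ on every stratum.

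Finally, the charts show that every 1-jet of a function on $X$ is the jet of some $f|_X$. The fields $Y_f$ therefore span $TX$. Their orbits are open in the connected manifold $X$, so $X$ is a single orbit.
\end{proof}

\begin{remark}
If the action of $K$ on $Z$ is locally free as well as proper, then $H$ is finite and $N=D$, so $M_\mu$ is a contact orbifold. This is the regular case treated in \cite{W,LRVZ,GG}.
\end{remark}

\section{Willett's Quotient}

In \cite{W} the action preserves a contact form, and $Z$ is divided by the connected group $K_\mu$ with Lie algebra $\fg_\mu\cap\ker\mu$. The next result is Theorem 2 of that paper without its slice hypothesis.

\begin{corollary}\label{willett}
Suppose that $G$ preserves a contact form $\alpha$ and that $K_\mu$ acts properly on $Z$. Then $K$ acts properly on $Z$, and the pieces of $Z/K_\mu$ form a stratification.
\begin{enumerate}
\item If $\ker\mu+\fg_\mu=\fg$, then $Z/K_\mu=M_\mu$ and the strata are contact.
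\item Otherwise $Z/K_\mu\cong\R\times M_\mu$, and the strata are the symplectizations of the strata of $M_\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), either $\mu=0$ or $\mu|_{\fg_\mu}\ne0$. Then $K_\mu=K$ by Lemma \ref{kernel}, and Theorems \ref{strat} and \ref{contact} apply.

In case (2), the same lemma gives $K=K_\mu\rtimes\exp(\R A_0)$. Define a smooth function $\ell$ on $Z$ by $\Phi=e^\ell\mu$. Since $\Phi$ is now equivariant,
\begin{equation}\label{ell}
\ell(k\exp(sA_0)\cdot z)=\ell(z)+s\qquad(k\in K_\mu).
\end{equation}
Suppose that $z_n$ and $k_n\exp(s_nA_0)\cdot z_n$ converge in $Z$, with $k_n\in K_\mu$. By \eqref{ell} the sequence $s_n$ converges. Properness for $K_\mu$ then gives a convergent subsequence of $k_n$. So $K$ acts properly on $Z$.

The map $[z]\mapsto(\ell(z),[z])$ is a diffeomorphism from $Z/K_\mu$ to $\R\times M_\mu$, with inverse
$$(s,[z])\mapsto[\exp((s-\ell(z))A_0)\cdot z].$$
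By \eqref{ell}, each point has the same isotropy group in $K$ as in $K_\mu$. The pieces of $Z/K_\mu$ are therefore the products $\R\times X$, and they form a stratification by Theorem \ref{strat}. Take $a=\alpha|_Z$ in Theorem \ref{contact}. The form $e^{-\ell}\alpha$, which is independent of $\alpha$, descends to $e^{-s}a_X$ on $\R\times X$. This identifies that stratum with the symplectization of $X$.
\end{proof}

\section{The Quotient at an Irrational Ray}

Let $\mu$ be irrational. By Lemma \ref{kernel}, the closure of $K$ is $P=G_\mu^0$, and $K$ is the kernel of $\chi:P\to\R/\Pi$. For the relation between such periods and prequantization in the regular case, see \cite{ZZ}. The charts below are singular contact analogues of Prato's quasifold charts (\cite{Pr}).

\begin{theorema}\label{irrational}
Suppose that $\mu$ is irrational.
\begin{enumerate}
\item No point of $M_\mu$ is closed.
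\item No non-empty $P$-invariant submanifold $Z'\subset Z$ admits a submersion $\pi$ to a contact manifold $(X,\xi_X)$ with $(d\pi)\inv(\xi_X)=\xi\cap TZ'$.
\item Suppose that $P$ acts properly on $Z$. Let $x\in Z$, with symplectic slice $V$. Then $K_x$ is compact, and the image of $x$ has a neighborhood in $M_\mu$ homeomorphic to
$$\bigl(\R\times(N/K_x)\bigr)/\Gamma.$$
Here $\Gamma$ is a subgroup of $\R$ containing $\Pi$ with finite index. An element $s\in\Gamma$ acts by $(t,[v])\mapsto(t-s,[h_sv])$ for some $h_s\in P_x$, and so preserves $dt+\lambda$. The homeomorphism is induced by an immersion $\R\times D\to M$ which pulls $\xi$ back to $\ker(dt+\lambda)$.
\end{enumerate}
\end{theorema}

\begin{proof}
(1) Let $x\in Z$. By Lemma \ref{basics} we have $P_x^0\subset K$, so $\chi(P_x)$ is countable. Since $\chi(P)=\R/\Pi$ is uncountable, $KP_x\neq P$. Thus $K\cdot x$ is a dense proper subset of $P\cdot x$.

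(2) Suppose $\pi$ exists, and let $A\in\fk$. The function $\Phi^A$ vanishes on $Z'$. By Lemma \ref{basics}, $A_M$ lies in the radical of $d\alpha$ on $\xi\cap TZ'$. Locally $\alpha|_{Z'}$ is a non-vanishing multiple of the pullback of a contact form on $X$, so this radical is $\ker d\pi$. Hence $\pi$ is $K$-invariant. Since $X$ is Hausdorff, $\pi$ is also $P$-invariant, and so the $P$-orbits in $Z'$ are tangent to $\xi$. This contradicts $\mu|_\fp\neq0$.

(3) Let $H=P_x$. Then $K_x=H\cap K$ is an open normal subgroup of the compact group $H$, and $\chi(H)\cong H/K_x$ is finite. Let $\Gamma$ be the preimage of $\chi(H)$ in $\R$. For $s\in\Gamma$ choose $h_s\in H$ with $\chi(h_s)=s+\Pi$; it is unique modulo $K_x$.

Choose an $H$-fixed $E\in\fp$ with $\langle\mu,E\rangle=1$. On the neighborhood $\{\Phi^E>0\}$ of $Z$, the form $\beta=\alpha/\Phi^E$ is the unique contact form for $\xi$ with $\beta(E_M)=1$. Both the neighborhood and $\beta$ are therefore invariant under $H$ and $\exp(\R E)$. In particular $E_M$ is the Reeb field of $\beta$.

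Take $\Sigma$ from Lemma \ref{tube} for the action of $P$, and choose an invariant splitting $\fk=\fh\oplus\fm$. Then $\fp=\fh\oplus\fm\oplus\R E$. For small $\Sigma$ and $\epsilon$, the set
$$S=\{\exp(tE)\cdot y\mid |t|<\epsilon,\ y\in\Sigma\}$$
is an $H$-invariant submanifold satisfying \eqref{gauge}. Proposition \ref{cross}, with $C=H$, gives a contact submanifold $R'\subset S$ in which $S\cap Z$ is the zero level for $H$. As before, $T_xR'\cap\xi_x\cong V$.

For small $t$ the curve $\exp(tE)\cdot x$ lies in $S\cap Z\subset R'$. So $E_M(x)$ is tangent to $R'$, and is the Reeb vector of $\beta|_{R'}$ at $x$. It is transverse to the hypersurface $\Sigma$ of $S$. Near $x$, the set $\Sigma'=R'\cap\Sigma$ is therefore a hypersurface of $R'$ to which Lemma \ref{darboux} applies, and $T_x\Sigma'\cong V$. We obtain $u:D\to\Sigma'$ with $u^*\beta=\lambda+df$. Since $f$ is invariant, the moment map of $H$ pulls back to $\phi$. Thus $u(N)$ is an open neighborhood of $x$ in $\Sigma\cap Z$.

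Define $j:\R\times D\to M$ by
$$j(t,v)=\exp((t-f(v))E)\cdot u(v).$$
Then $j^*\beta=dt+\lambda$, so $j$ is an immersion. The map $[p,v]\mapsto[p\exp(-f(v)E),v]$ is a diffeomorphism of $P\times_HN$. By Lemma \ref{tube}, it follows that $[p,v]\mapsto p\cdot j(0,v)$ identifies $P\times_HN$ with an open subset $\cT$ of $Z$. Under this identification $j(t,v)=[\exp(tE),v]$.

The map $K\times\R\to P$, $(k,t)\mapsto k\exp(tE)$, is a surjective local diffeomorphism. Hence $j$ induces a continuous open surjection $\R\times N\to\cT/K$. Because $K=\ker\chi$, the points $(t,v)$ and $(t',v')$ have the same image if and only if
$$v'=hv\quad\text{and}\quad\chi(h)=t-t'+\Pi\qquad\text{for some }h\in H.$$
This is the relation obtained by dividing first by $K_x$ and then by $\Gamma$.
\end{proof}

Together with Lemma \ref{kernel} and Theorems \ref{global}--\ref{contact}, this gives the exact range of singular contact reduction for proper actions.

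\begin{corollary}\label{iff}
Let $G$ act properly on $M$ and suppose that $Z\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item $\mu$ is rational.
\item $K$ is closed in $G$.
\item $M_\mu$ is Hausdorff.
\item $M_\mu$ is a Whitney stratified space with contact strata.
\item $M_\mu$ is diffeomorphic to the reduction at zero of a contact manifold by a compact group.
\end{enumerate}
\end{corollary}

\appendix
\section{Two Examples}

The first example is a singular quotient at a point where the co-adjoint action has no slice.

\begin{example}\label{noslice}
Regard $G=\mathrm{GL}(2,\C)$ as a real group, and identify $\fg^*$ with $\fg$ using $\mathrm{Re}\,\mathrm{tr}(AB)$. Put
$$e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\mu=1+e.$$
Then $\fg_\mu=\C1\oplus\C e$ and $\langle\mu,1\rangle=2$. The group
$$K=K_\mu=\{\zeta(1+ce)\mid|\zeta|=1,\ c\in\C\}$$
is closed, so $\mu$ is rational.

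The tangent space $[\fg,e]$ to the orbit of $\mu$ consists of the traceless upper triangular matrices. The tangent space to a slice would be a $G_\mu$-invariant complement. It would contain a matrix $B$ with $B_{21}\neq0$, and hence the non-zero element $[e,[e,B]]=-2B_{21}e$ of $[\fg,e]$. So no slice exists.

Let $H=\mathrm{U}(1)$ be the unit scalar matrices, acting on $\C^n$ by multiplication, and put $Q=G\times_H\C^n$. Then $G$ acts properly on $M=T^*Q\times\R$, preserving the standard contact form. Since $\mu$ vanishes on $\fh$, it defines a covector at $[1,0]\in Q$, and thus a point $x\in Z$ with $K_x=H$. As $H$ is central, it acts trivially on $\fg_M(x)$, and the symplectic slice is $V^H\oplus T^*\C^n$. In suitable coordinates $w_1,w_2\in\C^n$ on the second summand, $\phi=|w_1|^2-|w_2|^2$.

By Theorem \ref{strat}, $M_\mu$ is stratified, and near $[x]$ it is the product of a ball with the cone on
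$$(S^{2n-1}\times S^{2n-1})/\mathrm{U}(1).$$
For $n\geq2$ this link has dimension at least five and second Betti number one. Hence $M_\mu$ is not an orbifold.
\end{example}

The second example shows that properness on $Z$ cannot simply be omitted, even when $K$ is closed and the quotient is Hausdorff.

\begin{example}
Let $G=\R$ act on $\R^3$ by
$$s\cdot(q,p,z)=(q+sp,\ p,\ z-sp^2/2).$$
The action preserves $dz+p\,dq$ and has moment map $p^2/2$. It fixes the zero level pointwise. Thus $M_0=\R^2$ has a single orbit type, and is not a contact manifold.
\end{example}

\end{document}
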